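\documentclass[aps,pre,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{How long a facet edge behaves as a free step: exact time correlations
at the boundary of a crystal facet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pimpinelli {\it et al.} [Surf.\ Sci.\ {\bf 598}, L355 (2005)] argued by power
counting that the mean square displacement of the step bounding a facet grows as
$t^{2/11}$ under edge diffusion and as $t^{2/5}$ under attachment-detachment.
Treating the Langevin dynamics of a whole train of noncrossing steps without
approximation, we prove that these laws fail. The facet edge follows the $t^{1/4}$
and $t^{1/2}$ laws of an isolated step, amplitudes included, at times short compared
with a crossover time that grows with the facet radius as $R^{8/3}$ and $R^{4/3}$,
respectively. For attachment-detachment we also derive the exact space-time
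correlation at long times, which has a $1/t$ tail. For edge diffusion the decay is no
faster than $t^{-1/2}$.
\end{abstract}
\maketitle

Repeated STM scans across a step give direct access to its mean square displacement
$G(t)=\langle[x(y,t)-x(y,0)]^2\rangle\sim t^{2\beta}$, where $y$ runs along the step.
For an isolated step, $2\beta=1/4$ signals step-edge diffusion (SED) and $2\beta=1/2$
signals attachment-detachment (AD) \cite{JW}. The step that bounds a facet is pressed
against its neighbors, and to interpret measurements there one must know whether the
same rule applies.

Ferrari, Pr\"ahofer, and Spohn \cite{FPS} solved the static problem. On a facet of
radius $R$ the edge has width $R^{1/3}$ and correlation length $R^{2/3}$. From
scaling arguments, Pimpinelli {\it et al.} \cite{PDEW} then predicted new dynamic
exponents, $2\beta=2/11$ (SED) and $2/5$ (AD). A measurement on Pb crystallites gave
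$2\beta=0.15(3)$ and was taken as confirmation \cite{Degawa,EP}. In simulations of one
step next to a fixed straight step, Selke \cite{Selke} found the value $2/11$ to be
transient, leaving open whether it becomes asymptotic as the separation grows.
Rigorous results on reversible surface dynamics concern rough orientations
\cite{GOS,CGT} or the mixing time of the entire surface \cite{AT}. We know of no
controlled calculation of $G(t)$ at a facet edge.

This Communication supplies one, in the step continuum model with all steps mobile.
Let $\tilde\beta$ be the step stiffness and $a=k_BT/\tilde\beta$. Let the mode $q$ of
an isolated step relax at the rate ${\cal D}q^z$, with $z=4$ for SED and $z=2$ for AD.
The natural units of $x$, $y$, and $t$ are
\begin{equation}\label{units}
\xi_\perp=(a^2R/2)^{1/3},\qquad \xi_\parallel=(2aR^2)^{1/3},\qquad
\tau=\xi_\parallel^z/{\cal D}\propto R^{2z/3}.
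\end{equation}
We first show that, for both kinetics and uniformly in the number $N$ of steps,
\begin{equation}\label{short}
G(t)\le G_0(t)\equiv\frac{2a}{\pi}\,\Gamma(1-1/z)\,({\cal D}t)^{1/z},
\qquad \lim_{t/\tau\to0}\frac{G(t)}{G_0(t)}=1 .
\end{equation}
Here $G_0$ is the isolated-step result. Moreover, at all times,
\begin{equation}\label{all}
c_1\le \frac{G(t)}{\xi_\perp^2\min\{(t/\tau)^{1/z},1\}}\le c_2 ,
\end{equation}
with positive numerical constants $c_1,c_2$. This excludes a scaling regime with
$2\beta=2/11$ or $2/5$.

We then consider the covariance $C(y,t)$ of $x(y,t)$ and $x(0,0)$ on a large crystal.
By this we mean any limit point of $C$, in the units (\ref{units}), as $N\to\infty$.
For SED, $C(0,t)$ decays no faster than $t^{-1/2}$. For AD, as $t/\tau\to\infty$ and
uniformly in $y$,
\begin{equation}\label{long}
C(y,t)=(aR)^2\,\frac{1-e^{-y^2/4{\cal D}t}}{y^2}+o(1/t),
\qquad\text{so that}\qquad C(0,t)\simeq\frac{(aR)^2}{4{\cal D}t}.
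\end{equation}

The rounded part of the crystal consists of $N\ge2$ steps $x_1(y)>\dots>x_N(y)$, and
the facet lies at $x>x_1$. As in Ref.~\cite{FPS}, the steps interact only by not
crossing. Their free energy is
\begin{equation}\label{free}
{\cal F}=\frac{\tilde\beta}{2}\sum_k\int dy\,
\big[(\partial_yx_k)^2+m^2x_k^2\big].
\end{equation}
The quadratic potential holds the train together. Near the facet edge $x=r_0$ it is
effectively linear, like the volume-constraint term of Ref.~\cite{FPS}. We define $R$
by equating its force there to the Gibbs-Thomson force $\tilde\beta/R$, so that
$m^2r_0=1/R$. From now on we use the units (\ref{units}), in which $a=2$, $R=1/2$, and
${\cal D}=1$. The macroscopic step density is
$\rho(x)=(m/2\pi)(r_0^2-x^2)^{1/2}$ for $|x|<r_0=2(N/m)^{1/2}$, which gives the
Pokrovsky-Talapov shape next to the facet. Thus
\begin{equation}
m=N^{-1/3},\qquad r_0=2/m^2 ,
\end{equation}
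and $N$ is the only parameter left. We write $\|F\|^2=\langle F^2\rangle$, and
$\lesssim$ for an inequality up to a constant independent of $N$.

The equilibrium state has three equivalent descriptions \cite{Dyson,AvM}. The steps
are the world lines of free fermions in the ground state of $-\partial_x^2+m^2x^2/4$.
They are also the eigenvalues of a Hermitian matrix $M(y)$ whose $N^2$ orthonormal
real components are independent Gaussian processes with covariance $e^{-m|y|}/m$.
Finally, as functions of $y$ they form the reversible diffusion
\begin{equation}\label{dyson}
dx_k=b_k\,dy+\sqrt2\,dB_k,\qquad b_k=\sum_{j\ne k}\frac{2}{x_k-x_j}-mx_k ,
\end{equation}
with independent Brownian motions $B_k$. We call a function $g$ of the step positions
at a single $y$, with zero mean, a slice observable. Its static covariance is
$c_g(y)=\langle g\,e^{-|y|K}g\rangle$, where $K=-\nabla^2-b\cdot\nabla$ is the
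fermionic excitation energy. On slice observables $K\ge m$, and
$\langle gKg'\rangle=\langle\nabla g\cdot\nabla g'\rangle$. Our observable is
$f=x_1-\langle x_1\rangle$ at $y=0$.

We rely on three published static results.
(a) As $N\to\infty$ the curves $x_k(y)-r_0$ converge in law, uniformly on bounded
intervals, to the Airy line ensemble, whose lines are continuous and never touch
\cite{PS,CH}. In this limit $c_f(y)=y^{-2}+O(y^{-4})$ \cite{AvM,Widom}.
(b) The number of steps in an interval $I$ of $x$ is a sum of independent Bernoulli
variables \cite{HKPV}. Its mean is $\int_I\rho\,dx+O(1)$, uniformly in $I$ and $N$
\cite{GT}.
(c) ${\rm Prob}(|x_1-r_0|>d)\lesssim\exp(-cd^{3/2})$ for some $c>0$ \cite{LR}.

By (b) and (c), the mean number of steps beyond $r_0+d$ is $\lesssim1+|d|^{3/2}$ for
$d<0$ and $\lesssim\exp(-cd^{3/2})$ for $d>0$. Integrating this number against
$\theta e^{\theta d}$ and using Minkowski's inequality gives, for each fixed $n$,
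\begin{equation}\label{mom}
\Big\langle\Big[\sum_ke^{\theta(x_k-r_0)}\Big]^n\Big\rangle^{1/n}
\lesssim\theta^{-3/2},\qquad 0<\theta\le1 .
\end{equation}
Hence the covariances of $f$ and of such sums converge to their Airy values. For free
fermions one also has ${\rm Var}\sum_k\Phi(x_k)\le\langle\sum_k\Phi(x_k)^2\rangle$.

Each step obeys the usual Langevin equation
\begin{equation}\label{lang}
\partial_tx_k=\Lambda\big(\partial_y^2x_k-m^2x_k+\text{contact forces}\big)
+2\Lambda^{1/2}\eta_k ,
\end{equation}
with unit white noises $\eta_k$, $\Lambda=-\partial_y^2$ for SED, and $\Lambda=1$ for
AD. The contact forces are defined through detailed balance. Functionals $F$ of the
profile evolve by $e^{-tH}$, where $H$ is the self-adjoint operator with Dirichlet
form
\begin{equation}\label{dir}
\langle FHF\rangle={\cal E}(F)=2\sum_k\int dy\,\langle D_kF\,\Lambda\,D_kF\rangle,
\qquad D_kF=\frac{\delta F}{\delta x_k(y)} .
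\end{equation}
The form is the closure of its restriction to smooth functions of finitely many
smeared positions. (It is closable by the integration by parts (\ref{stein}) below,
which holds for every step.) This is the standard formulation for a string reflected
by a wall \cite{Zambotti}. We then have $G(t)=2\langle f(1-e^{-tH})f\rangle$, which
increases with $t$.

Consider first the upper bound in Eq.~(\ref{short}). Since $\langle fKf\rangle=1$, the
static spectrum of the edge obeys
\begin{equation}\label{S}
S(q)=\Big\langle f\,\frac{2K}{q^2+K^2}\,f\Big\rangle\le\frac{2}{q^2+m^2}.
\end{equation}
Because $H$ commutes with translations, the mode $q$ of $x_1$ decays as a positive
mixture of exponentials of total weight $S(q)$. Inserting a linear functional of $x_1$
in Eq.~(\ref{dir}) shows that their mean rate is $2q^{z-2}/S(q)$. Jensen's inequality
yields
\begin{equation}\label{jensen}
C(0,t)\ge\int\frac{dq}{2\pi}\,S(q)\,e^{-2q^{z-2}t/S(q)} .
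\end{equation}
Now $S(1-e^{-u/S})$ increases with $S$, so Eqs.~(\ref{S}) and (\ref{jensen}) give
\begin{equation}
G(t)\le2\int\frac{dq}{2\pi}\,\frac{2}{q^2}\big(1-e^{-q^zt}\big)=G_0(t).
\end{equation}
These bounds also make $C(y,t)$ equicontinuous, so its limit points exist. In the Airy
limit $S$ is continuous with $S(0)>0$. For SED, Eq.~(\ref{jensen}) and Fatou's lemma
then give the slow decay announced above:
\begin{equation}\label{sed}
\liminf_{t\to\infty}\,t^{1/2}C(0,t)\ge S(0)^{3/2}/\sqrt{8\pi}.
\end{equation}

For the matching lower bound on $G$ we use its Laplace transform. By the spectral
theorem,
\begin{equation}\label{J}
J(s)\equiv\frac s2\int_0^\infty e^{-st}G(t)\,dt
=\inf_F\big\{\|f-F\|^2+{\cal E}(F)/s\big\}.
\end{equation}
The same transform of $G_0$ is $J_0(s)=\int(dq/2\pi)\,2/(q^2+sq^{2-z})$, and
$J\le J_0$. Take a smooth bump $\phi(y)$ of compact support, with zero area in the SED
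case, and put
\begin{equation}
\sigma^2=\frac12\int(\phi'^2+m^2\phi^2)\,dy,\qquad
X=\frac1{2\sigma}\int(m^2\phi-\phi'')\,x_1\,dy .
\end{equation}
Freeze $x_1-X\phi/\sigma$ and all the other steps. By Eq.~(\ref{free}), $X$ is then a
unit Gaussian restricted to the interval $(X_-,X_+)$ in which $x_1$ does not cross
$x_2$. Let $\bar X$ be its conditional mean, and introduce the Stein kernel
\cite{Stein}
\begin{equation}
\chi=e^{X^2/2}\int_X^{X_+}(u-\bar X)\,e^{-u^2/2}\,du .
\end{equation}
The integral vanishes at both ends of the interval and is positive inside. Also
$\chi\le1$, because $(1-\chi)e^{-X^2/2}$ is nonnegative at both ends and its
derivative $-\bar Xe^{-X^2/2}$ has a fixed sign. Integration by parts in $X$ gives
\begin{equation}\label{stein}
\sigma\langle(X-\bar X)F\rangle=\Big\langle\chi\int\phi\,D_1F\,dy\Big\rangle .
\end{equation}
In particular $\langle(X-\bar X)^2\rangle=\langle\chi\rangle$ and
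$\sigma\langle(X-\bar X)f\rangle=\phi(0)\langle\chi\rangle$. In the last relation
write $f=(f-F)+F$ and apply Eq.~(\ref{stein}) to $F$. The Schwarz inequality, with
$\chi^2\le\chi$, yields
\begin{equation}
|\phi(0)|\,\langle\chi\rangle^{1/2}\le\sigma\|f-F\|
+\Big[\tfrac12{\cal E}(F)\int\phi\,\Lambda^{-1}\phi\,dy\Big]^{1/2}.
\end{equation}
Applying it once more and using Eq.~(\ref{J}), we obtain
\begin{equation}\label{Jlow}
J(s)\ge\langle\chi\rangle\,
\frac{2\phi(0)^2}{\int(dq/2\pi)\,(q^2+m^2+sq^{2-z})\,|\hat\phi(q)|^2}.
\end{equation}

For $m=0$ the supremum of this fraction over $\phi$ is exactly $J_0(s)$. Choose
$\phi_1$ nearly optimal at $s=1$, set $\phi(y)=\phi_1(s^{1/z}y)$, and let
$s\to\infty$. The term $m^2\le1$ becomes negligible, the bump shrinks, and
$\sigma\to\infty$. Both $X_+-X$ and $X-X_-$ are at least
$\sigma\delta/\max|\phi_1|$, where $\delta=\min_{|y|\le1}(x_1-x_2)$. By (a),
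${\rm Prob}(\delta<\varepsilon)\to0$ as $\varepsilon\to0$, uniformly in $N$. The
variance of $X$ is at most 1 by Eq.~(\ref{S}), and its mean is bounded because
$m^2\langle x_1\rangle\lesssim1$. Hence $X_\pm\to\pm\infty$ in probability, and
$\langle\chi\rangle$, which is the mean conditional variance of $X$, tends to 1.

Therefore $J/J_0\to1$ uniformly in $N$. For any sequences $t_n\to0$ and $N_n$, the
increasing functions $u\mapsto t_n^{-1/z}G(t_nu)$ thus have Laplace transforms
converging to that of $G_0(u)$. By the continuity theorem they converge to $G_0(u)$,
which proves Eq.~(\ref{short}). Equation~(\ref{all}) follows, since $G$ increases and
$G\le2\|f\|^2\lesssim1$.

We turn now to long times with AD kinetics, where ever more steps move together with
the edge. We shall show that $e^{-tH}f$ is asymptotic to the explicit functional
\begin{equation}\label{U}
U_t=\int dy\,p_t(y)\,g_t(y),\qquad p_t(y)=\frac{e^{-y^2/4t}}{\sqrt{4\pi t}} .
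\end{equation}
Here $g_t(y)$ is $\sum_k\Phi_t(x_k(y))$ minus its mean, with
\begin{equation}\label{Phi}
\Phi_t(x)=2\sqrt{\pi\theta}\,e^{-\theta^3/12}\,e^{\theta(x-r_0)},\qquad
\theta=\frac1{4(1+t)} .
\end{equation}
Errors will be measured in the norm
$\|Z\|_{-1}=\sup_F\langle ZF\rangle/{\cal E}(F)^{1/2}$, familiar from the theory of
hydrodynamic fluctuations \cite{KL}. Since $\partial_tp_t=p_t''$, the amount by which
$U_t$ fails to solve the evolution equation is
\begin{equation}\label{res}
Q_t\equiv(\partial_t+H)U_t=\int p_t\,(\partial_t+K^2)g_t\,dy
+\Big[HU_t-\int(p_tK^2g_t-p_t''g_t)\,dy\Big],
\end{equation}
where $HU_t$ is understood through the form (\ref{dir}). We bound these two terms in
turn, and then the initial mismatch $f-g_0$.

The first and last of these estimates use a comparison with the matrix $M$. Let each
component of $M$ obey Eq.~(\ref{lang}) without contact forces. If $F$ depends only on
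the eigenvalues, then $\delta F/\delta M(y)$ is diagonal in the eigenbasis of $M(y)$,
with entries $D_kF$. The matrix Dirichlet form therefore coincides with ${\cal E}$ on
such $F$. Now
\begin{equation}
\langle g(s+H)^{-1}g\rangle
=\sup_F\big\{2\langle gF\rangle-s\|F\|^2-{\cal E}(F)\big\},
\end{equation}
and admitting all functionals of $M$ can only raise the supremum. In the matrix
dynamics the components of $M(0)$ at times $0$ and $t$ are jointly Gaussian, with
correlation coefficient ${\rm erfc}(m\sqrt t)\le e^{-m\sqrt t}$. They are distributed
like two equal-time slices at a distance of at least $\sqrt t$. As $c_g$ decreases
with distance, every slice observable satisfies
\begin{equation}\label{comp}
\langle g(s+H)^{-1}g\rangle\le\int_0^\infty e^{-st}c_g(\sqrt t)\,dt,
\qquad \|g\|_{-1}^2\le2\|K^{-1}g\|^2 .
\end{equation}
The second inequality is the limit $s\to0$ of the first.

Take the first term of Eq.~(\ref{res}). Acting on the ground state, $g_t$ moves one
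fermion from a level $k<N$ to a level $j\ge N$, with amplitude
$\gamma_t=\langle j|\Phi_t|k\rangle$. These states are orthonormal eigenstates of $K$.
Their energy is $\kappa=\epsilon+\epsilon'$, where $\epsilon=m(j+\frac12-N)$ and
$\epsilon'=m(N-k-\frac12)$ are positive. With $\alpha=\theta/\sqrt m$, the oscillator
matrix element $u=\langle j|e^{\theta x}|k\rangle$ is proportional to
$e^{\alpha^2/2}\alpha^{j-k}L_k^{(j-k)}(-\alpha^2)$. Laguerre's equation gives
\begin{equation}
(\alpha\partial_\alpha)^2u=\big[(j-k)^2+\alpha^4+2(j+k+1)\alpha^2\big]u .
\end{equation}
Inserting Eq.~(\ref{Phi}) and using $r_0=2/m^2$, $N=m^{-3}$, and
$\partial_t=-4\theta^2\partial_\theta$, we find the exact relation
\begin{equation}\label{ode}
(\partial_t+\kappa^2)\gamma_t
=-2\theta^2(\epsilon-\epsilon')\gamma_t+m^2\gamma_t^\sharp .
\end{equation}
Here $\gamma_t^\sharp$ is the amplitude of the observable $g_t^\sharp$ built from
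$[\theta(x-r_0)+\theta^2(x-r_0)^2]\Phi_t$ in place of $\Phi_t$. By Eq.~(\ref{mom}),
both $\|g_t\|$ and $\|g_t^\sharp\|$ are $\lesssim\theta^{-1/4}$. Since
$|\epsilon-\epsilon'|\le\kappa$ and $m\le\kappa$,
\begin{equation}\label{first}
\|K^{-1}(\partial_t+K^2)g_t\|\lesssim\theta^{7/4}+m\theta^{-1/4}.
\end{equation}
By Eq.~(\ref{comp}) and $\int p_t\,dy=1$, the same bound holds for the norm
$\|\cdot\|_{-1}$ of the first term.

For the second term, drop the index $t$ and let ${\sf A}=-\nabla b$, so that
\begin{equation}\label{A}
w\cdot{\sf A}w=m|w|^2+2\sum_{j<k}\frac{(w_j-w_k)^2}{(x_j-x_k)^2},
\qquad \nabla Kg=(K+{\sf A})\nabla g .
\end{equation}
A small displacement is carried along Eq.~(\ref{dyson}) by the matrix $P(y,y')$ that
solves $\partial_yP=-{\sf A}(y)P$ with $P(y',y')=1$. This is the random-walk
propagator of Helffer and Sj\"ostrand \cite{HS}. Its entries are nonnegative and its
column sums are at most 1. Define
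\begin{equation}
v=p'g+pKg,\qquad V(y)=\int_{-\infty}^yP(y,y')\nabla v(y')\,dy' .
\end{equation}
Adding a small drift $\varepsilon\nabla v$ to Eq.~(\ref{dyson}) displaces the steps by
$\varepsilon V$. Girsanov's formula, to first order in $\varepsilon$ \cite{Bismut},
gives
\begin{equation}\label{bismut}
2\int\langle V\cdot DF\rangle\,dy
=\sqrt2\,\Big\langle F\int\nabla v\cdot dB\Big\rangle
=\Big\langle F\int(pK^2g-p''g)\,dy\Big\rangle .
\end{equation}
The first equality holds for bounded drifts of compact support, and extends to
$\nabla v$ because $P$ has norm at most $e^{-m(y-y')}$. The second is It\^o's formula
for $v$. On the other hand, Eq.~(\ref{dir}) gives
$\langle F\,HU\rangle=2\int\langle p\nabla g\cdot DF\rangle\,dy$. It remains to
compare $V$ with $p\nabla g$.

Fix $y$ and follow the profile backward, $y'=y-r$. By reversibility it obeys
Eq.~(\ref{dyson}) in $r$, with another Brownian motion $\tilde B$. The matrix
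$P(y,y-r)$ is nonanticipating in $r$, and $\partial_rP=-P{\sf A}$. It\^o's formula and
Eq.~(\ref{A}) give
\begin{equation}
d\big[P\,p\nabla g\big]=-P\nabla v\,dr
+\sqrt2\,p\sum_k\Phi''(x_k)\,Pe_k\,d\tilde B_k ,
\end{equation}
where $e_k$ are the unit vectors. On integrating over $r>0$, we see that $V-p\nabla g$
equals the stochastic integral. It\^o's isometry then yields
\begin{equation}\label{second}
\Big\|HU-\int(pK^2g-p''g)\,dy\Big\|_{-1}^2
\le2\int\big\langle|V-p\nabla g|^2\big\rangle\,dy
\le4\Big\langle{\cal T}\sum_k\Phi''(x_k)^2\Big\rangle\int p^2\,dy ,
\end{equation}
with ${\cal T}=\max_k\int_0^\infty|P(y,0)e_k|^2\,dy$.

We claim that $\|{\cal T}\|\lesssim1$. We use Nash's method \cite{Nash}, which was
applied to this propagator at the spectral edge in Ref.~\cite{BEY}. Let $\Theta\ge1$
be the smallest number such that $x_j-x_k\le\Theta(k-j)^{2/3}$ for all $j<k$. Suppose
that $\Theta>\vartheta$, with $\vartheta$ large, and that all steps lie in
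$|x|\le r_0+\vartheta/4$. Then some interval of length $r>\vartheta$ holds fewer than
$(r/\vartheta)^{3/2}$ steps. It contains an interval $I\subset[-r_0,r_0]$ with integer
ends and length $l\ge r/4$. By (b), the mean number of steps in $I$ is
$\bar n\gtrsim l(l+d)^{1/2}$, where $d$ is the distance from $I$ to $\pm r_0$. The
actual number is below $\bar n/2$, which by Chernoff's bound has probability at most
$e^{-\bar n/8}$. Summing over $I$, and using (c) for the two outermost steps, we find
${\rm Prob}(\Theta>\vartheta)\lesssim\exp(-c'\vartheta^{3/2})$. All moments of
$\Theta$ are thus bounded.

Next split the indices into consecutive blocks of sizes between $n$ and $2n$. In a
block of size $l$ one has
$l\sum w_k^2=(\sum w_k)^2+\sum_{j<k}(w_j-w_k)^2$. For $w=P(y,0)e_k$ this gives
\begin{equation}
|w|^2\le1/n+n^{1/3}\Theta^2\,w\cdot{\sf A}w .
\end{equation}
The inequality also holds for $n>N$, since ${\sf A}\ge N^{-1/3}$. Choosing
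$n=\lceil2/|w|^2\rceil$ yields $\partial_y|w|^2\le-3^{-1/3}\Theta^{-2}|w|^{8/3}$.
Integrating and using Jensen's inequality, we obtain
\begin{equation}
|w(y)|^2\le81\Big[\int_0^y\Theta^{-2}\,dy'\Big]^{-3}
\le\frac{81}{y^4}\int_0^y\Theta^6\,dy' .
\end{equation}
Together with $|w|\le1$, this gives $\|{\cal T}\|\le1+41\|\Theta^6\|$ and proves the
claim.

By Eq.~(\ref{mom}), $\|\sum_k\Phi_t''(x_k)^2\|\lesssim\theta^{7/2}$, while
$\int p_t^2\,dy\lesssim t^{-1/2}$. Equations~(\ref{first}) and (\ref{second}) now give
\begin{equation}\label{Q}
\|Q_t\|_{-1}\lesssim(1+t^{-1/4})(1+t)^{-7/4}+m(1+t)^{1/4} .
\end{equation}
The first term is integrable in time, and the second vanishes as $N\to\infty$.

The initial mismatch $f-g_0$ is a slice observable, and we estimate its covariance in
the Airy limit. The spectral measures of $K$ for $f$ and $g_t$ converge, because their
Laplace transforms do. Sums over levels become integrals over $\epsilon,\epsilon'>0$
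\cite{PS}, and a known integral \cite{Okounkov} gives the amplitude
\begin{equation}\label{gam}
\gamma_t=\int\Phi_t(r_0+x)\,{\rm Ai}(x-\epsilon)\,{\rm Ai}(x+\epsilon')\,dx
=e^{-(1+t)\kappa^2+\theta(\epsilon-\epsilon')/2}.
\end{equation}
For functions of $\kappa$ alone, $d\epsilon\,d\epsilon'$ becomes $\kappa\,d\kappa$.
Hence $c_{g_0}(y)=y^{-2}+O(y^{-3})$. For the cross term we start from the identity
\begin{equation}\label{fKg}
\langle fKg_t\rangle=\langle\Phi_t'(x_1)\rangle
=\frac{\sqrt\pi}{4}\,t^{-3/2}+O(t^{-5/2}).
\end{equation}
It survives the limit $N\to\infty$ because $\langle fKf\rangle=1$ and, by
Eq.~(\ref{first}), $\|Kg_t\|$ stays bounded. By Eq.~(\ref{gam}), the amplitude of
$e^{-tK^2}g_0-g_t$ is $\lesssim\kappa e^{-t\kappa^2}$ in modulus. The Schwarz
inequality with weight $e^{-\sqrt t\,\kappa}$ gives
\begin{equation}
\big\langle fK(e^{-tK^2}g_0-g_t)\big\rangle^2
\lesssim c_f(\sqrt t)\int_0^\infty\kappa^5e^{\sqrt t\,\kappa-2t\kappa^2}\,d\kappa
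\lesssim t^{-4}.
\end{equation}
Thus $\langle fKe^{-tK^2}g_0\rangle=(\sqrt\pi/4)\,t^{-3/2}+O(t^{-2})$. This holds for
all $t>0$, since the left side is bounded. Integration over $t$ with the weight
$y(4\pi t^3)^{-1/2}e^{-y^2/4t}$ turns $e^{-tK^2}$ into $e^{-yK}$, so that
$\langle fKe^{-yK}g_0\rangle=2y^{-3}+O(y^{-4})$. A further integration gives
$\langle fe^{-yK}g_0\rangle=y^{-2}+O(y^{-3})$. In view of (a), the $y^{-2}$ terms
cancel in $c_{f-g_0}$, which is therefore $O(y^{-3})$. Equation~(\ref{comp}) then
yields
\begin{equation}\label{init}
\sup_{s>0}\,\limsup_{N\to\infty}\,
\big\langle(f-g_0)(s+H)^{-1}(f-g_0)\big\rangle<\infty .
\end{equation}

We can now bound the total error $Z_t=e^{-tH}f-U_t$. It obeys
\begin{equation}\label{duh}
Z_t=e^{-(t-t_0)H}Z_{t_0}-\int_{t_0}^te^{-(t-t')H}Q_{t'}\,dt',\qquad Z_0=f-g_0 .
\end{equation}
Since $\|e^{-uH}Q\|\le u^{-1/2}\|Q\|_{-1}$, Eq.~(\ref{Q}) shows that, as $N\to\infty$,
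the norm of the integral is $\lesssim t_0^{-3/4}t^{-1/2}$ for $t\ge2t_0\ge2$. For the
other term, pass to a further subsequence of $N$ along which the spectral measure of
$H$ in $Z_{t_0}$ converges vaguely for every integer $t_0$. Call the limit
$\mu_{t_0}$. Equations~(\ref{Q}) and (\ref{init}), with Eq.~(\ref{duh}) applied
between $0$ and $t_0$, imply $\int\mu_{t_0}(d\lambda)/\lambda<\infty$. By dominated
convergence, $t\int e^{-2(t-t_0)\lambda}\mu_{t_0}(d\lambda)\to0$ as $t\to\infty$.
Since $t_0$ is arbitrary, $\limsup_N\|Z_t\|^2=o(1/t)$.

Finally, $C(y,2t)$ is the covariance of $e^{-tH}f$ with its translate by $y$. As
$N\to\infty$, the same covariance for $U_t$ tends to
$\int d\epsilon\,d\epsilon'\,\gamma_t^2\int dy'\,p_{2t}(y-y')e^{-\kappa|y'|}$, which
is $O(1/t)$. The two therefore differ by $o(1/t)$, uniformly in $y$. Replacing
$\gamma_t^2$ by $e^{-2t\kappa^2}$ costs only $O(t^{-2})$, and we arrive at
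\begin{equation}
C(y,t)=\int_0^\infty d\kappa\int\frac{dq}{2\pi}\,
\frac{2\kappa^2}{q^2+\kappa^2}\,e^{iqy-(q^2+\kappa^2)t}+o(1/t).
\end{equation}
The double integral vanishes as $t\to\infty$, and its time derivative is
$-e^{-y^2/4t}/4t^2$. It thus equals $(1-e^{-y^2/4t})/y^2$. Restoring units, with
$\xi_\perp\xi_\parallel=aR$, gives Eq.~(\ref{long}).

These results also show where the qualitative argument of Ref.~\cite{PDEW} goes wrong.
Counting the atoms that feed a bulge of length $\ell$ and width $\delta x$
\cite{pimpi} gives $(\delta x)^2\ell^2\sim t\,\ell^{3-z}$. Reference~\cite{PDEW}
closes this relation with $\delta x\sim\ell^{1/3}$. However, the exponent $1/3$
relates the width to the facet radius, whereas a bulge of width $R^{1/3}$ is only
$R^{2/3}$ long \cite{FPS}. Shorter bulges rarely meet the second step and have
$\delta x\sim\ell^{1/2}$. With these inputs the same counting gives $G\sim t^{1/z}$
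and $\tau\sim R^{2z/3}$, as in Eq.~(\ref{all}). The measured value $0.15(3)$ lies
between $1/4$ and $0$, as would a slope fitted near $t\sim\tau$. This reading agrees
with Selke's simulations, but we have not reanalyzed the data and offer it only as a
suggestion.

To summarize, a facet edge backed by noncrossing steps has the growth exponents of an
isolated step, $\beta=1/8$ (SED) and $1/4$ (AD), with the same amplitudes. Its
neighbors fix the crossover times $R^{8/3}$ and $R^{4/3}$ and, for AD, produce the
tail (\ref{long}), which has no adjustable parameter once the stiffness and mobility
are known. Our proofs concern the continuum model, without lattice effects or elastic
step repulsions. We have not determined the crossover function at $t\sim\tau$, and for
the SED tail we have only the lower bound (\ref{sed}). STM line scans on facets of
different radii could test both the crossover times and the amplitudes.

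\end{document}
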